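\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{asm}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vs}{V_{\mathrm{sing}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{A short justification of the complex absorbing potential method for Stark resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kameoka proved that the eigenvalues of a Stark Hamiltonian with the absorbing potential $-i\ve x^2$
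converge to its resonances as $\ve\to 0+$. We give a short proof of this theorem, including multiplicities
and local singularities of the potential. After a complex distortion outside a cone, we fill the whole cone
with a constant absorbing potential. The resulting operator is dissipative, and one integration by parts
shows that the added term is relatively compact, uniformly in $\ve$. No pseudodifferential operators are used.
\end{abstract}

\section{Introduction}
In this paper, we give an elementary proof of a theorem of Kameoka~\cite{K2} on the resonances of
\[
P=-\Delta+x_1+V(x)\quad\text{on } L^2(\RR^n).
\]
We write $x=(x_1,x')$ and $C(K,\rho)=\{x\in\RR^n\mid |x'|\le K(x_1+\rho)\}$.
The space $\Cinf_b$ consists of the smooth functions whose derivatives of every order $\ge 0$ are bounded.

\begin{asm}\label{asm}
We have $V=V_1+\Vs$ with real-valued $V_1$ and $\Vs$ as follows.

\noindent
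(1). $V_1\in\Cinf_b(\RR^n)$, and there are $K_0>0$, $\rho_0\in\RR$, $\delta_0>0$ such that $V_1$ extends
holomorphically to the tube
\[
\mathcal{T}=\{x\in\CC^n\mid \RE x\notin C(K_0,\rho_0),\ |\IM x|<\delta_0\},
\]
with $\partial V_1(x)\to 0$ as $|\RE x|\to\infty$ in $\mathcal{T}$.

\noindent
(2). $\Vs\in L^2_{\mathrm{comp}}(\RR^n)$, and $\Vs$ has relative bound $0$ with respect to $-\Delta$.
\end{asm}

Then $P$ is essentially self-adjoint on $\Cinf_c(\RR^n)$ (see Remark~\ref{undistorted}).
By a \emph{cutoff} we mean a function in $L^\infty_{\mathrm{comp}}(\RR^n)$ which equals $1$ on a nonempty
open set containing $\supp\Vs$. Resonances are defined by the following result, which we also reprove.

\begin{thm}[\cite{K1}, \cite{K2}]\label{thm-res}
Let Assumption~\ref{asm} hold and let $\chi_1,\chi_2$ be cutoffs. Then $\chi_1(z-P)^{-1}\chi_2$ extends
meromorphically from $\{\IM z>0\}$ to $\{\IM z>-\delta_0\}$, with poles of finite rank.
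The rank $m_z$ of its residue at $z$ does not depend on the cutoffs, and $m_z>0$ exactly at the poles.
\end{thm}

These poles are the resonances of $P$, and $m_z$ is their multiplicity. For $\ve>0$, the operator
\[
P_\ve=P-i\ve x^2\quad\text{with domain}\quad \DD=H^2(\RR^n)\cap D(x^2)
\]
has compact resolvent (see the appendix). We also write $P_0=P$ and
$B(z,\gamma)=\{\zeta\in\CC\mid|\zeta-z|\le\gamma\}$. The main theorem reads as follows.

\begin{thm}[\cite{K2}]\label{thm-main}
Let Assumption~\ref{asm} hold and let $\IM z>-\delta_0$. There is $\gamma_0>0$ with the following property.
For each $\gamma\in(0,\gamma_0)$ there is $\ve_0>0$ such that, for $0<\ve<\ve_0$, the operator $P_\ve$ has
exactly $m_z$ eigenvalues in $B(z,\gamma)$, counted with algebraic multiplicity.
\end{thm}

\begin{remark}
It is also assumed in \cite{K2} that $V_1\to0$ at infinity and that $\Vs$ is $-\Delta$-compact.
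We use neither hypothesis. That the first can be dropped was pointed out in \cite[Remark~3.2]{K3}.
\end{remark}

Computing resonances by absorbing potentials goes back to the chemistry literature \cite{RM}, \cite{SM}.
Zworski~\cite{Z} proved convergence for compactly supported perturbations of $-\Delta$, and other
perturbations are treated in \cite{KN}, \cite{X1}, \cite{X2}. We know of two approaches to the Stark case.
Both use the complex distortion outside a cone of \cite{K1}. In \cite{K2}, the distorted operator is compared
with the free one. In \cite{K3}, which treats many-body systems and is the closest to our argument, it is
compared with the same operator plus a large compactly supported absorbing term.
In both papers, the main work is a resolvent bound for the comparison operator which is uniform in $\ve$.
It is obtained from a partition of unity, parameter-dependent pseudodifferential parametrices and Beals's
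theorem. Convergence then follows by gluing resolvents and by the Gohberg--Sigal theory.

We instead put the extra absorbing term on the \emph{whole} cone. The uniform resolvent bound is then
immediate from the sign of the imaginary part. The extra term does not decay, but $x_1\to+\infty$ in the cone,
so an energy inequality for the real part makes it relatively compact, uniformly in $\ve$.
Strong resolvent convergence then gives norm convergence of the Riesz projections.
The same argument shows that the distorted operator at $\ve=0$ has discrete spectrum. This requires a further
pseudodifferential construction in \cite{K1} and in the appendix of \cite{K2}.

Several ideas are borrowed. Distorting along the gradient of a concave function is due to \cite{K1},
the condition $x\cdot v\le0$ below to \cite{K2}, and the use of a slowly varying distortion to \cite{K1}, \cite{K3}.
Deducing stability of eigenvalues from strong convergence of operators and their adjoints is in the spirit of
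Vock and Hunziker~\cite{VH} (see also \cite{BMT}), and the compactness we use is the collective compactness of
Anselone and Palmer~\cite{AP}. No result of these papers is assumed. We use interior elliptic regularity, the
Kato--Rellich theorem, Rellich's compactness theorem and the analytic Fredholm theorem.
As in \cite{K1}, unique continuation is used to identify the multiplicities.

Section~2 constructs the distortion. Section~3 proves Theorem~\ref{thm-main}, and Section~4 proves the energy
inequality used there. The appendix checks that the distortion preserves eigenvalues and resonances,
and proves Theorem~\ref{thm-res}. Throughout, $\|\cdot\|$ is the norm of $L^2(\RR^n)$ or the corresponding
operator norm, and $t_\pm=\max(\pm t,0)$.

\section{Complex distortion and the absorbing potentials}
Fix cutoffs $\chi_1,\chi_2$ and numbers $0<\delta<a<\delta_0$, and set $\Omega=\{\IM z>-\delta\}$.
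Take $\kappa>0$ so small that
\[
\kappa(1+K_0)\le1,\qquad (1-\kappa)a>\delta,\qquad (1+\kappa)a<\delta_0 .
\]
The function $s(x)=\kappa|x|-x_1$ is convex, Lipschitz and homogeneous of degree one.
On $C(K_0,\rho_0)$ we have $|x|\le(1+K_0)(x_1+\rho_0)+|\rho_0|$, and hence $s\le2|\rho_0|$.
Take a nondecreasing $h\in\Cinf(\RR)$ with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$.
For $L\ge1$, we define
\[
v(x)=-h(s/L)\nabla s=h(s/L)\Bigl(e_1-\kappa\frac{x}{|x|}\Bigr),\qquad \Gamma=\{x\mid s(x)\le2L\},
\]
where $e_1=(1,0,\dots,0)$. The set $\Gamma$ plays the role of the cone.

We have $\supp v\subset\{s\ge L\}\subset\{|x|\ge L/2\}$, so $v$ is smooth. Moreover $|v|\le1+\kappa$,
and $\partial^\alpha v=\mathcal{O}(L^{-|\alpha|})$ by scaling. The Jacobi matrix
$v'=-L^{-1}h'(s/L)\nabla s\otimes\nabla s-h(s/L)s''$ is symmetric, and $x\cdot v=-h(s/L)s$. Thus
\begin{equation}\label{signs}
v'\le0,\qquad x\cdot v\le0,\qquad v_1\ge0,\qquad v_1\ge1-\kappa\ \text{ outside }\Gamma .
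\end{equation}

Let $\Theta=\{\theta\in\CC\mid(1+\kappa)|\theta|<\delta_0\}$, which contains $-ia$.
The distance from $\supp v$ to any set on which $s$ is bounded above tends to infinity with $L$.
So for large $L$ we have $v=0$ near the supports of $\Vs,\chi_1,\chi_2$, and $x+\theta v(x)\in\mathcal{T}$
for $x\in\supp v$, $\theta\in\Theta$. For large $L$ and real $\theta\in\Theta$, the map $x\mapsto x+\theta v(x)$
is a diffeomorphism, and
\[
U_\theta u(x)=j_\theta(x)\,u(x+\theta v(x)),\qquad j_\theta=\det(1+\theta v')^{1/2},
\]
is unitary. By the change of variables, $U_\theta P_\ve U_\theta^{-1}$ is given by
\begin{equation}\label{distorted}
P_{\ve,\theta}=-\nabla\cdot A_\theta\nabla+x_1+\theta v_1-i\ve(x+\theta v)^2+V+r_\theta,
\end{equation}
where
\[
A_\theta=(1+\theta v')^{-2},\qquad
r_\theta=j_\theta^{-1}\nabla\cdot(A_\theta\nabla j_\theta)+V_1(x+\theta v)-V_1(x).
\]
These formulas define a differential expression $P_{\ve,\theta}$ for all $\theta\in\Theta$, with coefficients
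holomorphic in $\theta$. As $L\to\infty$, we have $A_\theta\to1$ and $r_\theta\to0$ uniformly on
$\RR^n\times\Theta$, by the bounds on $\partial^\alpha v$ and the decay of $\partial V_1$.
We fix a large $L$ and a small $\ve_1>0$ such that
\begin{equation}\label{small}
|A_\theta-1|\le\tfrac1{10},\qquad |r_\theta|+\ve_1\delta_0^2\le(1-\kappa)a-\delta,
\end{equation}
where the matrix norm is the Hilbert--Schmidt norm.

For $0\le\ve\le\ve_1$, we set $A=A_{-ia}$ and
\begin{align*}
H_\ve&=P_{\ve,-ia}=-\nabla\cdot A\nabla+q_\ve+\Vs,\\
q_\ve&=x_1+V_1-2\ve a\,x\cdot v-i\bigl(av_1+\ve x^2-\ve a^2|v|^2\bigr)+r_{-ia}.
\end{align*}
We give $H_\ve$ the maximal domain $\{u\in L^2\mid H_\ve u\in L^2\}$, on which it is closed.
Here $H_\ve u$ is a distribution, since $\Vs u\in L^1$. Our extra absorbing potential is $-iW$, where
\[
W=a\,1_\Gamma
\]
and $1_\Gamma$ is the indicator function. At each point, $A$ is diagonal in a real orthonormal basis,
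with eigenvalues of the form $(1+it)^{-2}$, $t\ge0$. Also $av_1+W\ge(1-\kappa)a$.
Hence \eqref{signs} and \eqref{small} give
\begin{align}
\RE A&\ge\tfrac12, & \RE q_\ve&\ge x_1-C, \label{real}\\
\IM A&\le0, & \IM q_\ve-W&\le-\delta, \label{imag}
\end{align}
with $C$ independent of $\ve\in[0,\ve_1]$.

\section{Justification of the method}

\subsection{The operator with absorption in the whole cone}
The following lemma is a consequence of \eqref{real}. It is proved in Section~4.

\begin{lemma}\label{energy}
Let $0\le\ve\le\ve_1$ and $w=(1+(x_1)_-)^{-1/2}$.

\noindent
(1). Every $u\in D(H_\ve)$ belongs to $H^2_{\mathrm{loc}}$ and satisfies, with $C$ independent of $\ve$,
\[
\|w\nabla u\|+\|(x_1)_+^{1/2}u\|\le C(\|H_\ve u\|+\|u\|).
\]

\noindent
(2). $\Cinf_c(\RR^n)$ is a core for $H_\ve$, and $H_\ve^*=JH_\ve J$, where $Ju=\bar u$.
\end{lemma}

Our comparison operator is $Q_\ve=H_\ve-iW$.

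\begin{prop}\label{main-prop}
(1). For $z\in\Omega$ and $0\le\ve\le\ve_1$, the resolvent $G_\ve(z)=(z-Q_\ve)^{-1}$ exists and
$\|G_\ve(z)\|\le(\IM z+\delta)^{-1}$. As $\ve\to0+$, we have $G_\ve(z)\to G_0(z)$ and
$G_\ve(z)^*\to G_0(z)^*$ strongly.

\noindent
(2). The operators $WG_\ve(z)$ are compact, and $WG_\ve(z)\to WG_0(z)$ in norm,
locally uniformly in $z\in\Omega$.
\end{prop}

\begin{proof}
(1). By \eqref{imag}, we have
\[
\IM\int\bar u\,(z-Q_\ve)u\,dx\ge(\IM z+\delta)\|u\|^2
\]
on the core $\Cinf_c$, and thus on $D(H_\ve)$. So $z-Q_\ve$ is injective with closed range.
Its adjoint $J(z-Q_\ve)J$ is also injective. This gives the existence of $G_\ve=G_\ve(z)$ and the bound.
If $f=(z-Q_0)u$ with $u\in\Cinf_c$, then
\[
(G_\ve-G_0)f=G_\ve(H_\ve-H_0)u=\mathcal{O}(\ve).
\]
Such $f$ are dense, so $G_\ve\to G_0$ strongly. The same follows for $G_\ve^*=JG_\ve J$.

(2). Fix $z$ and consider all $u=G_\ve f$ with $\|f\|\le1$ and $0\le\ve\le\ve_1$.
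Both $u$ and $H_\ve u=(z+iW)u-f$ are bounded in $L^2$. By Lemma~\ref{energy}, these $u$ are bounded in
$H^1$ of each ball. Since $\kappa|x|\le x_1+2L$ on $\Gamma$, the lemma also bounds $\||x|^{1/2}Wu\|$.
By Rellich's theorem, the functions $Wu$ form a relatively compact subset of $L^2$.

Thus each $WG_\ve$ is compact, and for any $\eta>0$ there is a finite rank orthogonal projection $F$ with
$\|(1-F)WG_\ve\|\le\eta$ for all $\ve\in[0,\ve_1]$. Then
\[
\|W(G_\ve-G_0)\|\le2\eta+\|(G_\ve^*-G_0^*)WF\|,
\]
and the last term tends to zero by (1). The convergence is locally uniform in $z$ because
$\|\partial_zG_\ve(z)\|\le(\IM z+\delta)^{-2}$.
\end{proof}

\begin{remark}\label{undistorted}
The proofs of Lemma~\ref{energy} and Proposition~\ref{main-prop}(1) apply without change to $P_\ve$, $\ve\ge0$,
on its maximal domain, with $A=1$, $q_\ve=x_1+V_1-i\ve x^2$, $W=0$ and $\delta=0$.
So $\Cinf_c$ is a core and $P_\ve^*=JP_\ve J$. In particular, $P$ is essentially self-adjoint on $\Cinf_c$.
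For $\IM z>0$, we have $\|(z-P_\ve)^{-1}\|\le(\IM z)^{-1}$ and $(z-P_\ve)^{-1}\to(z-P)^{-1}$ strongly.
We check in the appendix that the maximal domain is $\DD$ when $\ve>0$.
\end{remark}

\subsection{Convergence of the eigenvalues}
Set $T_\ve(z)=iWG_\ve(z)$, so that
\[
z-H_\ve=(1-T_\ve(z))(z-Q_\ve).
\]
The operator $T_\ve(z)$ is compact and holomorphic in $z\in\Omega$, and $\|T_\ve(z)\|<1$ for $\IM z>a$.
By the analytic Fredholm theorem,
\begin{equation}\label{resolvent}
(z-H_\ve)^{-1}=G_\ve(z)+G_\ve(z)T_\ve(z)(1-T_\ve(z))^{-1}
\end{equation}
is meromorphic in $\Omega$ with poles of finite rank. So $H_\ve$ has discrete spectrum in $\Omega$.
It is identified by the usual invariance under distortion, which we prove in the appendix.

\begin{lemma}\label{invariance}
The algebraic multiplicity of $z\in\Omega$ as an eigenvalue of $H_0$ is $m_z$.
For $0<\ve\le\ve_1$, the operators $H_\ve$ and $P_\ve$ have the same eigenvalues in $\Omega$,
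with the same algebraic multiplicities.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $\delta$ in Section~2 so that $z\in\Omega$. Take $\gamma_0$ such that $B(z,\gamma_0)$ lies in $\Omega$
and contains no eigenvalue of $H_0$ except possibly $z$. Let $0<\gamma<\gamma_0$.
Then $1-T_0$ is invertible on the circle $\partial B(z,\gamma)$. By Proposition~\ref{main-prop},
so is $1-T_\ve$ for small $\ve$, and $(1-T_\ve)^{-1}\to(1-T_0)^{-1}$ in norm, uniformly on the circle.
Since $G_\ve$ is holomorphic in $\Omega$, \eqref{resolvent} shows that the Riesz projection of $H_\ve$ for
$B(z,\gamma)$ is
\[
\Pi_\ve=\frac1{2\pi i}\oint_{\partial B(z,\gamma)}G_\ve(\zeta)T_\ve(\zeta)(1-T_\ve(\zeta))^{-1}d\zeta .
\]
For each $\zeta$, the difference
\[
G_\ve T_\ve-G_0T_0=G_\ve(T_\ve-T_0)+(G_\ve-G_0)T_0
\]
tends to zero in norm, by Proposition~\ref{main-prop} and the compactness of $T_0$.
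Dominated convergence gives $\|\Pi_\ve-\Pi_0\|\to0$. Projections at distance less than $1$ have the same rank,
so $\rank\Pi_\ve=\rank\Pi_0$ for small $\ve$. By Lemma~\ref{invariance}, this is the assertion.
\end{proof}

\section{Proof of the energy inequality}
\begin{proof}[Proof of Lemma~\ref{energy}]
(1). Let $u\in D(H_\ve)$. Outside $\supp\Vs$ we have $\nabla\cdot A\nabla u\in L^2_{\mathrm{loc}}$, so
$u\in H^2_{\mathrm{loc}}$ there by elliptic regularity. Take $\varphi\in\Cinf_c(\RR^n\setminus\supp v)$ equal to
$1$ near $\supp\Vs$. Then $(-\Delta+\Vs)(\varphi u)\in L^2$. By the Kato--Rellich theorem, $-\Delta+\Vs$ is
self-adjoint on $H^2$ with core $\Cinf_c$. Hence $\varphi u\in H^2$, and $u\in H^2_{\mathrm{loc}}(\RR^n)$.

Take $\phi\in\Cinf_c(\RR^n;[0,1])$ equal to $1$ near $0$. For $R\ge1$, set $\phi_R=\phi(\cdot/R)$ and
$\psi=w\phi_R$. Then $\psi$ is Lipschitz with compact support, $0\le\psi\le1$, and $|\nabla\psi|\le C$
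uniformly in $R$. We integrate by parts and use \eqref{real} to get
\[
\RE\int\psi^2\bar u\,H_\ve u\,dx\ge\tfrac12\|\psi\nabla u\|^2-C\|\psi\nabla u\|\|u\|
+\int(x_1-C+\Vs)|\psi u|^2dx .
\]
The weight $w$ was chosen so that $x_1\psi^2\ge(x_1)_+\phi_R^2-1$.
Since relative operator bound $0$ implies relative form bound $0$ (\cite[Theorem~X.18]{RS}), we also have
\[
\int|\Vs||\psi u|^2dx\le\tfrac18\|\nabla(\psi u)\|^2+C\|u\|^2\le\tfrac14\|\psi\nabla u\|^2+C\|u\|^2 .
\]
Therefore
\[
\tfrac18\|\phi_Rw\nabla u\|^2+\|\phi_R(x_1)_+^{1/2}u\|^2\le\|H_\ve u\|\|u\|+C\|u\|^2,
\]
with $C$ independent of $R$ and $\ve$. We let $R\to\infty$ and apply Fatou's lemma.

(2). On $\supp\phi_R$ we have $w^{-1}\le CR^{1/2}$. So (1) gives, for $u\in D(H_\ve)$,
\[
\|[H_\ve,\phi_R]u\|\le CR^{-1/2}\|w\nabla u\|+CR^{-1}\|u\|\to0 .
\]
Thus $\phi_Ru\to u$ in the graph norm. The mollifications of $\phi_Ru\in H^2_{\mathrm{comp}}$ converge in $H^2$
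with supports in a fixed ball, and hence in the graph norm. So $\Cinf_c$ is a core.
Consequently, $H_\ve^*u=g$ holds if and only if $\int\bar u\,H_\ve f\,dx=\int\bar gf\,dx$ for all $f\in\Cinf_c$.
Since $A$ is symmetric, this means $H_\ve\bar u=\bar g$ in the sense of distributions.
\end{proof}

\appendix

\section{Invariance under the distortion}
This appendix proves Theorem~\ref{thm-res} and Lemma~\ref{invariance}. The scheme is the standard one of
\cite{Hu} and \cite[Section~2]{K1}. However, we continue analytically in $\theta$ only for $\ve>0$,
where a Neumann series suffices, and we reach $\ve=0$ by a strong limit.

We first determine the domain of $P_\ve$ for fixed $\ve>0$.
Set $N(u)=(\|\Delta u\|^2+\ve^2\|x^2u\|^2)^{1/2}$. For any $\eta>0$, we have
\begin{equation}\label{lower}
\|\nabla u\|+\||x|u\|+\|Vu\|\le\eta N(u)+C_{\eta,\ve}\|u\|,\qquad u\in\DD .
\end{equation}
For $u\in\Cinf_c$, integration by parts gives
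\[
N(u)^2\le\|(-\Delta-i\ve x^2)u\|^2+4\ve\||x|u\|\|\nabla u\|,
\]
and so, by \eqref{lower},
\begin{equation}\label{graph}
N(u)\le2\|P_\ve u\|+C_\ve\|u\| .
\end{equation}
Since $\Cinf_c$ is a core (Remark~\ref{undistorted}), the maximal domain of $P_\ve$ is $\DD$ and \eqref{graph}
holds on it. The embedding $\DD\subset L^2$ is compact, so $P_\ve$ has compact resolvent.

\begin{lemma}\label{cutoff}
For $0\le\ve\le\ve_1$ and $\IM z>a$,
\begin{equation}\label{identity}
\chi_1(z-P_\ve)^{-1}\chi_2=\chi_1(z-H_\ve)^{-1}\chi_2 .
\end{equation}
\end{lemma}

\begin{proof}
First let $\ve>0$. The operators $P_{\ve,\theta}:\DD\to L^2$ are bounded and holomorphic in $\theta\in\Theta$.
The second order part of $(P_{\ve,\theta}-P_\ve)u$ is $-\sum_{j,k}(A_\theta-1)_{jk}\partial_j\partial_ku$,
whose norm is at most $\frac1{10}\|\Delta u\|$ by \eqref{small}. The remaining terms are controlled by
\eqref{lower}. With \eqref{graph}, we obtain
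\[
\|(P_{\ve,\theta}-P_\ve)u\|\le\tfrac14\|P_\ve u\|+C_\ve\|u\|,\qquad u\in\DD,\ \theta\in\Theta .
\]
Since $\|(i\lambda-P_\ve)^{-1}\|\le\lambda^{-1}$ for $\lambda>0$, it follows that
\[
\|(P_{\ve,\theta}-P_\ve)(i\lambda-P_\ve)^{-1}\|\le\tfrac12+C_\ve\lambda^{-1}<1
\]
for large $\lambda$. So $i\lambda-P_{\ve,\theta}:\DD\to L^2$ has an inverse which is holomorphic in
$\theta\in\Theta$.

For real $\theta$, we have $U_\theta\DD=\DD$, $\chi_1U_\theta=\chi_1$ and $U_\theta^{-1}\chi_2=\chi_2$.
Thus $\chi_1(i\lambda-P_{\ve,\theta})^{-1}\chi_2$ is constant for real $\theta$, and hence on $\Theta$.
At $\theta=-ia$ the inverse is $(i\lambda-H_\ve)^{-1}$, because $\DD\subset D(H_\ve)$ and $i\lambda-H_\ve$ is
injective for $\lambda>a$. This proves \eqref{identity} for $z=i\lambda$ with $\lambda$ large, and then for
$\IM z>a$ by analyticity in $z$.

As $\ve\to0+$, both sides of \eqref{identity} converge strongly to their values at $\ve=0$,
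by Remark~\ref{undistorted}, Proposition~\ref{main-prop} and \eqref{resolvent}.
\end{proof}

We next use the following case of Calder\'on's uniqueness theorem
(see \cite[Section~17.2]{Ho}, in particular Theorem~17.2.1).
\begin{quote}
Let $A$ be a smooth complex symmetric matrix function on $\RR^n$ with $\RE A>0$, and let
$q\in L^\infty_{\mathrm{loc}}$. If $u\in H^2_{\mathrm{loc}}$ solves $\nabla\cdot A\nabla u=qu$ and vanishes on a
nonempty open set, then $u=0$.
\end{quote}
The simple root condition of that theorem holds here. Indeed, for linearly independent $\xi,\nu\in\RR^n$,
the quadratic $\tau\mapsto A(\xi+\tau\nu)\cdot(\xi+\tau\nu)$ has no real root. Deforming $A$ linearly to the
identity shows that it has one root in each half plane.

\begin{lemma}\label{rank}
Let $H$ be $H_\ve$ or $P_\ve$, and let $\Pi$ be the Riesz projection of a discrete eigenvalue $z$ of $H$.
Then $\rank\chi_1\Pi\chi_2=\rank\Pi$.
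\end{lemma}

\begin{proof}
Let $O\supset\supp\Vs$ be a nonempty open set on which $\chi_j=1$. Since $H$ is local, the finite dimensional
space $\{u\in\Ran\Pi\mid u|_O=0\}$ is invariant under $H$. If it were nonzero, it would contain an eigenvector
$u\in H^2_{\mathrm{loc}}$. As $\Vs u=0$, this would solve $\nabla\cdot A\nabla u=(q_\ve-z)u$, contradicting unique
continuation. So $\chi_1$ and $\chi_2$ are injective on $\Ran\Pi$.

From $H^*=JHJ$ we get $\Pi^*=J\Pi J$. Hence $(\Pi\chi_2)^*=J\chi_2\Pi J$ has the same rank as $\Pi$,
and $\Ran\Pi\chi_2=\Ran\Pi$. The injectivity of $\chi_1$ on this space finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-res} and Lemma~\ref{invariance}]
By \eqref{resolvent}, the right hand side of \eqref{identity} is meromorphic in $\Omega$ with poles of finite rank.
By Lemma~\ref{rank}, its poles are exactly the eigenvalues of $H_\ve$, and the ranks of its residues are their
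algebraic multiplicities.

For $\ve>0$, the left hand side is related in the same way to the eigenvalues of $P_\ve$.
The two sides agree in $\Omega$ by analytic continuation, which proves the second statement of
Lemma~\ref{invariance}.

For $\ve=0$, we obtain the continuation of $\chi_1(z-P)^{-1}\chi_2$ to $\Omega$ and the first statement of
Lemma~\ref{invariance}. A single $L$ serves for any two given pairs of cutoffs, so $m_z$ does not depend on the
pair. Since $\delta<\delta_0$ was arbitrary, Theorem~\ref{thm-res} follows.
\end{proof}

\end{document}
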